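\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Recurrent Fatou components]
{A short proof of the classification of recurrent Fatou components}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The recurrent Fatou components of holomorphic automorphisms of $\C^2$ with
constant Jacobian, and in particular of transcendental H\'enon maps, were
classified by Arosio, Benini, Forn{\ae}ss and Peters. Most of their proof is
spent on showing that limits of iterates take values in the component.

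We deduce this fact from the maximum principle and one elementary inequality,
and obtain a short proof of the whole classification. It uses neither the
normalization of a singular curve nor stable manifolds. The two normal forms
in rank one both come from the flow of a vector field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a simple proof of the classification of
invariant recurrent Fatou components for holomorphic automorphisms $F$ of
$\C^2$ with constant Jacobian $\delta$. The basic examples of such
automorphisms are the H\'enon maps
$$
F(z,w)=(f(z)-\delta w,z),
$$
with $f$ an entire function. The classification says that a recurrent
component $\Omega$ retracts onto a submanifold $\Sigma$ which attracts all its
orbits. According to the dimension of $\Sigma$, the component is an attracting
basin, a product $\Sigma\times\C$ whose fibers are contracted linearly, or a
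domain on which the iterates accumulate at the identity.

For polynomial H\'enon maps this goes back to Bedford and Smillie \cite{BS}
and to Forn{\ae}ss and Sibony \cite{FS}. The general statement is due to
Arosio, Benini, Forn{\ae}ss and Peters \cite[Theorem 4.2]{ABFP}, and theirs is
the only proof we know in that generality. Taking their theorem as a starting
point, Boc Thaler \cite{BT} has recently restricted the conformal type of
$\Sigma$ for compositions of H\'enon maps.

The difficulty is that a limit $h$ of iterates might send part of $\Omega$ to
the boundary, or all of it to infinity. In \cite{ABFP} this is excluded
separately for each rank of $h$. Rank two requires a volume argument on the
excursions of an orbit. In rank one the image of $h$ is normalized by means of
Puiseux expansions, as in \cite{We}, and the dynamics is lifted to the
normalization and classified there. Invariant cone fields and normal
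hyperbolicity then produce stable manifolds, and a further argument rules out
a cusp. Finally the two normal forms have two different proofs, one through a
tubular neighborhood of a Stein submanifold and the other by reference
to \cite{BS}.

We show instead that $h(\Omega)\subset\Omega$ before knowing anything about
the geometry of $h(\Omega)$ or the dynamics on it
(Proposition \ref{prop:inside}). It is enough to bound the iterates near each
point $h(x)$. This is immediate if $|\delta|=1$. If $|\delta|<1$ we pass a
holomorphic disk in $h(\Omega)$ through $h(x)$. Where the disk is immersed, the
bound follows from inequality \eqref{eq:trap}, which replaces normal
hyperbolicity. The maximum principle carries the bound from the boundary of
the disk to its center, so singular points are never examined. The limit maps
then form a group, whose identity element is the retraction. In rank one the
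area form determines a vector field along the fibers of the retraction, and
its flow is the required conjugacy (Proposition \ref{prop:product}).

Several ingredients are borrowed. Obtaining a retraction and a group from limit
maps is the method of Bedford \cite{Be} and Abate \cite{Ab} for taut manifolds;
compare also \cite{BS,FS}. Lemma \ref{lem:orbit} is the classical argument that
recurrence and equicontinuity give bounded return times, see \cite{GH}. That
the iterates form a normal family along a limit map is the idea behind Ueda's
Fatou maps \cite{Ue}. Filling in a disk by the maximum principle is the usual
proof that a Fatou component with locally bounded iterates is Runge. It is used
in \cite[Proposition 2.2]{BP} to cross a critical set, and, with the same
translated disks as here, in \cite[Section 2]{BT} to exclude a punctured limit
manifold. The time form of our vector field is the Gelfand--Leray form of the
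fibers. What we contribute is the direct proof of
Proposition \ref{prop:inside}, and the use of the flow to get both normal forms
at once.

Section \ref{sec:fatou} contains the definitions and two general facts on limit
maps, and Section \ref{sec:recurrent} the theorem and its proof. Beyond basic
complex analysis we quote three classical results, on attracting basins, on
self-maps of Riemann surfaces, and on $1$-forms on open Riemann surfaces. They
are stated where they are used, and each is needed in some form in \cite{ABFP}
as well. None of them enters the construction of the retraction.

\section{The Fatou set and limit maps}\label{sec:fatou}

Throughout, $F$ is a holomorphic automorphism of $\C^2$ with
$\det dF\equiv\delta$, and $\ell^\infty:=\P^2\setminus\C^2$.

\begin{defn}
The \emph{Fatou set} is the largest open subset of $\C^2$ on which
$(F^n)_{n\ge0}$ is a normal family of maps into $\P^2$. Its connected
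components are the \emph{Fatou components}. Given an invariant Fatou component
$\Omega$, we write $\LL$ for the set of \emph{limit maps}, that is, of locally
uniform limits $\Omega\to\P^2$ of sequences $(F^{n_k})$ with $n_k\to\infty$.
\end{defn}

Since $F$ permutes the Fatou components, we have $F(\Omega)=\Omega$. We say
that the iterates are \emph{bounded near} $p\in\C^2$ if $(F^n)_{n\ge0}$ is
uniformly bounded on a neighborhood of $p$. By Montel's theorem such a point
lies in the Fatou set.

\begin{lemma}\label{lem:division}
For all $g,h\in\LL$ there exists $u\in\LL$ such that $h=u\circ g$ on the open
set $g^{-1}(\Omega)$.
\end{lemma}

\begin{proof}
Let $F^{a_k}\to g$ and $F^{b_k}\to h$. After passing to subsequences,
$b_k-a_k\to\infty$ and $F^{b_k-a_k}$ converges to some $u\in\LL$. Now let
$k\to\infty$ in $F^{b_k}=F^{b_k-a_k}\circ F^{a_k}$.
\end{proof}

\begin{lemma}\label{lem:compact}
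Suppose that some point of $\Omega$ has a bounded orbit. Then $\LL$ is a compact
subset of ${\rm Hol}(\Omega,\C^2)$, and $F^n\circ h=h\circ F^n\in\LL$ for all
$h\in\LL$ and $n\ge0$.
\end{lemma}

\begin{proof}
Let $h=\lim F^{n_k}\in\LL$. The iterates omit $\ell^\infty$, so Hurwitz's
theorem, applied to a local equation of $\ell^\infty$, shows that the closed set
$h^{-1}(\ell^\infty)$ is open. It misses the point with bounded orbit, hence it
is empty. By normality, $\{F^n\}$ is therefore relatively compact in
${\rm Hol}(\Omega,\C^2)$, and its set of limits $\LL$ is compact. Finally,
$F^n\circ h$ and $h\circ F^n$ both equal $\lim_k F^{n+n_k}$.
\end{proof}

\section{Classification of recurrent components}\label{sec:recurrent}

\begin{defn}
An invariant Fatou component $\Omega$ is \emph{recurrent} if the orbit of some
$x_0\in\Omega$ has a subsequence converging to a point of $\Omega$. A
\emph{circular domain} is one of $\D$, $\D^*$, $\C$, $\C^*$, or an annulus
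centered at the origin.
\end{defn}

\begin{thm}[Arosio--Benini--Forn{\ae}ss--Peters]\label{thm:main}
Suppose that $\Omega$ is an invariant recurrent Fatou component of a holomorphic
automorphism $F$ of $\C^2$ with constant Jacobian $\delta$. There are a closed
connected complex submanifold $\Sigma\subset\Omega$ and a holomorphic retraction
$\rho\colon\Omega\to\Sigma$ such that each limit map has the form
$\eta\circ\rho$ with $\eta\in{\rm Aut}(\Sigma)$. The map $F$ restricts to an
automorphism of $\Sigma$, and all orbits in $\Omega$ converge to $\Sigma$.
Furthermore:
\begin{enumerate}
\item[(a)] If $\dim\Sigma=0$, then $\Sigma$ is an attracting fixed point, its
basin is $\Omega$, and $\Omega$ is biholomorphic to $\C^2$.
\item[(b)] If $\dim\Sigma=1$, then one of the following holds.
\begin{itemize}
\item The surface $\Sigma$ is biholomorphic to a circular domain $A$, and
$F|_\Omega$ is biholomorphically conjugate to the map
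$(z,w)\mapsto(e^{i\theta}z,\delta e^{-i\theta}w)$ of $A\times\C$, with
$\theta/2\pi$ irrational.
\item For some $j\ge1$ we have $F^j|_\Sigma=\id$, and $F^j|_\Omega$ is
biholomorphically conjugate to the map $(z,w)\mapsto(z,\delta^jw)$ of
$\Sigma\times\C$.
\end{itemize}
\item[(c)] We have $\dim\Sigma=2$ exactly when $|\delta|=1$, and then the
identity of $\Omega$ is a limit map.
\end{enumerate}
\end{thm}

We fix $\Omega$ and $x_0$ as in the definition.

\subsection{Bounds on the iterates}

\begin{lemma}\label{lem:orbit}
The orbit of $x_0$ is relatively compact in $\Omega$.
\end{lemma}

\begin{proof}
Choose $h\in\LL$ with $h(x_0)\in\Omega$, and an open ball
$B\subset\subset\Omega$ centered at $h(x_0)$. Let $n_1<n_2<\cdots$ be all the
times at which the orbit of $x_0$ is in $B$.

Suppose that the gaps $n_{k+1}-n_k$ are unbounded. Along a suitable sequence of
indices $k$ they tend to infinity and $F^{n_k}$ converges to some $g\in\LL$.
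Then $g(x_0)\in\overline B\subset\Omega$, and $F^i(g(x_0))\notin B$ for every
$i\ge1$. But Lemma \ref{lem:division} gives a limit map $u$ with
$u(g(x_0))=h(x_0)\in B$, a contradiction.

So the gaps are bounded by some $N$, and from time $n_1$ on the orbit stays in
the compact set $\bigcup_{i=0}^{N}F^i(\overline B)\subset\Omega$.
\end{proof}

Hence Lemma \ref{lem:compact} applies, and
\begin{equation}\label{eq:base}
g(x_0)\in\Omega\quad\text{for all }g\in\LL.
\end{equation}
In particular, for $h\in\LL$ the maps $F^n\circ h$ are uniformly bounded on
compact subsets of $\Omega$. We also need a bound from below.

\begin{lemma}\label{lem:lower}
Let $h\in\LL$, $x\in\Omega$ and $v\in\C^2$. If $d_xh(v)\ne0$, then
$$
\inf_{n\ge0}\|d_x(F^n\circ h)(v)\|>0.
$$
\end{lemma}

\begin{proof}
Otherwise, by compactness of $\LL$, there is $g\in\LL$ with $d_xg(v)=0$. By
Lemma \ref{lem:division} and \eqref{eq:base}, some sequence $F^{c_k}\circ g$
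converges to $h$ near $x_0$, and hence on $\Omega$ by Vitali's theorem. Since
$d_x(F^{c_k}\circ g)(v)=0$ for all $k$, we get $d_xh(v)=0$, a contradiction.
\end{proof}

\subsection{The image of a limit map}

\begin{lemma}\label{lem:trap}
Assume that $|\delta|<1$. Let $\gamma\colon\D\to\C^2$ be holomorphic and set
$\gamma_n:=F^n\circ\gamma$. If the maps $\gamma_n$ are uniformly bounded and
$\inf_n\|\gamma_n'(0)\|>0$, then the iterates are bounded near $\gamma(0)$.
\end{lemma}

\begin{proof}
All constants and neighborhoods of $0$ below are independent of $n$. Choose a
vector $\nu_n$ of norm $1/\|\gamma_n'(0)\|$ with $\det(\gamma_n'(0),\nu_n)=1$,
and define
$$
\Phi_n(s,t):=\gamma_n(s)+t\nu_n,\qquad (s,t)\in\D^2.
$$
These maps are uniformly bounded and $\det d_0\Phi_n=1$. By the Cauchy estimates
and the inverse function theorem there is $r>0$ such that each $\Phi_n$ has an
inverse branch $\Phi_n^{-1}\colon B(\gamma_n(0),r)\to\D^2$ sending $\gamma_n(0)$
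to $0$. The maps $F\circ\Phi_n$ are uniformly bounded, hence equicontinuous, and
send $0$ to $\gamma_{n+1}(0)$. Thus the maps
$$
H_n:=\Phi_{n+1}^{-1}\circ F\circ\Phi_n
$$
are defined on a common bidisk centered at $0$, with values in $\D^2$.

Since $F\circ\gamma_n=\gamma_{n+1}$, we have $H_n(s,0)=(s,0)$. We can therefore
write
$$
H_n(s,t)=\bigl(s+t\,a_n(s,t),\ t\,b_n(s,t)\bigr),
\qquad b_n(0,0)=\det d_0H_n=\delta.
$$
By the Schwarz lemma the holomorphic functions $a_n,b_n$ are uniformly bounded,
and hence equicontinuous. Fix $\kappa$ with $|\delta|<\kappa<1$. Then there are
$C,\epsilon>0$ such that $|a_n|\le C(1-\kappa)$ and $|b_n|\le\kappa$ on
$V:=\{|s|+C|t|<\epsilon\}$. On $V$ we obtain
\begin{equation}\label{eq:trap}
|s+ta_n|+C|tb_n|\le|s|+C(1-\kappa)|t|+C\kappa|t|=|s|+C|t|.
\end{equation}
So $H_n(V)\subset V$, and by induction $F^n(\Phi_0(V))\subset\Phi_n(V)$. The
sets $\Phi_n(V)$ are uniformly bounded, and $\Phi_0(V)$ is a neighborhood of
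$\gamma(0)$.
\end{proof}

\begin{prop}\label{prop:inside}
Every limit map $h$ satisfies $h(\Omega)\subset\Omega$.
\end{prop}

\begin{proof}
The set $h(\Omega)$ is connected, and it meets $\Omega$ by \eqref{eq:base}. So
we may assume that $h$ is not constant, and it suffices to show that the
iterates are bounded near $h(x)$ for each $x\in\Omega$.

Suppose that $|\delta|\ge1$. Then $\det dh$, being a limit of powers of
$\delta$, does not vanish, and $h$ is open. The maps $F^n\circ h$ are uniformly
bounded on a neighborhood $U$ of $x$, so the iterates are uniformly bounded on
the neighborhood $h(U)$ of $h(x)$.

Suppose that $|\delta|<1$. Choose a small vector $v$ such that
$\gamma(s):=h(x+sv)$ is defined and nonconstant on a disk containing
$\overline\D$. The zeros of $\gamma'$ are isolated, so after rescaling $v$ none
of them lies on $\partial\D$. By Lemmas \ref{lem:compact} and \ref{lem:lower},
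we can apply Lemma \ref{lem:trap} to the restriction of $\gamma$ to a small disk
centered at any point of $\partial\D$. Thus the iterates are bounded near each
point of the compact set $\gamma(\partial\D)$, and there are $M,\epsilon>0$ such
that
$$
\|F^n(\gamma(s)+y)\|\le M\qquad\text{for }|s|=1,\ \|y\|<\epsilon,\ n\ge0.
$$
By the maximum principle in $s$ the same inequality holds at $s=0$. Hence the
iterates are bounded near $\gamma(0)=h(x)$.
\end{proof}

\subsection{The limit manifold}

\begin{corollary}\label{cor:group}
The set $\LL$ is an abelian group under composition.
\end{corollary}

\begin{proof}
Let $g=\lim F^{n_k}$ and $h$ be limit maps. By Proposition \ref{prop:inside} we
can pass to the limit in $F^{n_k}\circ h=h\circ F^{n_k}\in\LL$, which gives
$g\circ h=h\circ g\in\LL$. Thus $\LL$ is a nonempty commutative semigroup. By
Lemma \ref{lem:division} the equation $u\circ g=h$ always has a solution in
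$\LL$, so $\LL$ is a group.
\end{proof}

Let $\rho=\lim F^{m_k}$ be the identity element of $\LL$. Since
$\rho\circ\rho=\rho$, it is a retraction onto
$$
\Sigma:=\rho(\Omega)=\{x\in\Omega:\rho(x)=x\},
$$
a connected closed subset of $\Omega$. We recall Cartan's proof \cite{Ca} that
such a retract is smooth. Take a point $p\in\Sigma$ as the origin, and let
$P:=d_p\rho$, a linear projection. The map
$\chi:=P\circ\rho+(I-P)\circ(\id-\rho)$ satisfies $d_p\chi=I$ and
$\chi\circ\rho=P\circ\chi$. In the chart $\chi$ the set $\Sigma$ is therefore
the range of $P$. So $\Sigma$ is a complex submanifold, and
\begin{equation}\label{eq:rank}
\dim\Sigma={\rm rk}\,d_p\rho,\qquad \det d_p\rho=\lim_{k\to\infty}\delta^{m_k}.
\end{equation}

Each $h\in\LL$ satisfies $h=\rho\circ h=h\circ\rho$. Hence
$h(\Omega)\subset\Sigma$ and $h=\eta\circ\rho$ with $\eta:=h|_\Sigma$. The
inverse of $h$ in $\LL$ restricts to an inverse of $\eta$, so
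$\eta\in{\rm Aut}(\Sigma)$. The choice $h=F\circ\rho$ gives
$F|_\Sigma\in{\rm Aut}(\Sigma)$. Finally, every subsequence of the orbit of
$x\in\Omega$ has a further subsequence converging to a point $h(x)\in\Sigma$.
Thus every orbit is relatively compact in $\Omega$ and converges to $\Sigma$.

This proves the first part of Theorem \ref{thm:main}. We now distinguish cases
by the rank of $d_p\rho$.

\subsection{Rank 0}

Here $\Sigma=\{p\}$ is a fixed point and the only limit map is the constant $p$.
Hence $F^n\to p$ locally uniformly on $\Omega$, so $(d_pF)^n\to0$ and $p$ is
attracting. The basin of an attracting fixed point of an automorphism of $\C^2$
is a domain biholomorphic to $\C^2$ \cite[Appendix]{RR}. The basin of $p$
contains $\Omega$ and lies in the Fatou set, so it equals $\Omega$. This
proves~(a).

\subsection{Rank 2}

By \eqref{eq:rank}, $\dim\Sigma=2$ exactly when the finite limit
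$\lim\delta^{m_k}$ is nonzero, that is, when $|\delta|=1$. In that case $\Sigma$
is open and closed in $\Omega$, so $\Sigma=\Omega$ and $F^{m_k}\to\rho=\id$.
This proves~(c).

\subsection{Rank 1}

Now $|\delta|<1$ by \eqref{eq:rank}, and $\Sigma$ is a Riemann surface. It is
not compact, since it lies in $\C^2$.

\begin{lemma}\label{lem:rotation}
Either $F|_\Sigma$ has finite order, or it is conjugate to an irrational
rotation of a circular domain.
\end{lemma}

\begin{proof}
We have $F^{m_k}\to\id$ on $\Sigma$. By \cite[Theorem 5.2]{Mi}, a holomorphic
self-map of a hyperbolic Riemann surface has an attracting fixed point, or has
all its orbits eventually leaving every compact set, or has finite order, or is
conjugate to an irrational rotation of $\D$, $\D^*$ or an annulus. The first two
alternatives are impossible here, which settles the hyperbolic case. Otherwise
$\Sigma$ is biholomorphic to $\C$ or $\C^*$, and $F|_\Sigma$ is conjugate to
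$z+1$, $a/z$ or $az$. The first map has no recurrent point, the second has order
two, and for the third $a^{m_k}\to1$ forces $|a|=1$.
\end{proof}

In both cases there are an iterate $G:=F^j$, a constant $\lambda$ with
$|\lambda|=1$, and a holomorphic $1$-form $\alpha$ on $\Sigma$ without zeros,
such that
\begin{equation}\label{eq:form}
(G|_\Sigma)^*\alpha=\lambda\alpha.
\end{equation}
For the rotation $z\mapsto e^{i\theta}z$ take $j=1$, $\lambda=e^{i\theta}$ and
$\alpha=dz$. If $F^j|_\Sigma=\id$ take $\lambda=1$ and any holomorphic $1$-form
without zeros; such a form exists on every noncompact Riemann surface
\cite[\S26]{Fo}. Set $\mu:=\delta^j/\lambda$, so that $0<|\mu|<1$. Both parts
of~(b) are contained in the next proposition, which therefore completes the
proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:product}
There is a biholomorphism $\Psi\colon\Sigma\times\C\to\Omega$ such that
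\begin{equation}\label{eq:conj}
\rho(\Psi(s,t))=s,\qquad G(\Psi(s,t))=\Psi(G(s),\mu t).
\end{equation}
\end{prop}

\begin{proof}
Let $\omega$ be the standard holomorphic area form of $\C^2$ and let
$\beta:=\rho^*\alpha$. Define a holomorphic vector field $X$ on $\Omega$ by
$$
\omega(v,X)=\beta(v)\quad\text{for all tangent vectors }v.
$$
Taking $v=X$ gives $\alpha(d\rho(X))=0$, so $\rho$ is constant on the integral
curves of $X$. We have $G^*\omega=\delta^j\omega$, and $G^*\beta=\lambda\beta$
by \eqref{eq:form}, since $G$ commutes with $\rho$. Hence
$\omega(dG(v),dG(X))=\delta^j\beta(v)=\mu\,\beta(dG(v))$ for all $v$, that is,
\begin{equation}\label{eq:field}
dG(X)=\mu\,X\circ G.
\end{equation}

We claim that the flow $\varphi_t$ of $X$ is defined on $\Omega$ for all
$t\in\C$. Let $x\in\Omega$. Its orbit is relatively compact in $\Omega$, so there
is $r>0$ such that $\varphi_t(G^n(x))$ is defined for all $|t|<r$ and $n\ge0$.
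By \eqref{eq:field},
$$
t\mapsto G^{-n}\bigl(\varphi_{\mu^nt}(G^n(x))\bigr)
$$
is an integral curve of $X$ starting at $x$, defined for $|t|<r|\mu|^{-n}$.
Letting $n\to\infty$ proves the claim.

Define $\Psi(s,t):=\varphi_t(s)$. Then \eqref{eq:conj} holds, because
$\rho\circ\varphi_t=\rho$ and $G\circ\varphi_t=\varphi_{\mu t}\circ G$. For $v$
tangent to the factor $\Sigma$ we have
$$
\omega(d\Psi(v),\partial_t\Psi)=\beta(d\Psi(v))=\alpha(v).
$$
Thus $\Psi^*\omega=\alpha\wedge dt$, and $\Psi$ is a local biholomorphism.

The image $W$ of $\Psi$ is open and contains $\Sigma$, so every $G$-orbit in
$\Omega$ enters $W$. Since $G(W)=W$ by \eqref{eq:conj}, it follows that
$W=\Omega$.

Suppose finally that $\Psi(s,t)=\Psi(s',t')$. By \eqref{eq:conj} we have $s=s'$
and
$$
\Psi(G^n(s),\mu^nt)=\Psi(G^n(s),\mu^nt')\quad\text{for all }n\ge0.
$$
Along a subsequence the two arguments converge to the same point of
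$\Sigma\times\{0\}$, and $\Psi$ is injective near that point. Hence $t=t'$, and
$\Psi$ is injective.
\end{proof}

\begin{thebibliography}{ABFP}

\bibitem[Ab]{Ab} M. Abate, \emph{Iteration theory, compactly divergent sequences
and commuting holomorphic maps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
\textbf{18} (1991), 167--191.

\bibitem[ABFP]{ABFP} L. Arosio, A. M. Benini, J. E. Forn{\ae}ss and H. Peters,
\emph{Dynamics of transcendental H\'enon maps}, Math. Ann. \textbf{373} (2019),
853--894. Our references are to arXiv:1705.09183.

\bibitem[Be]{Be} E. Bedford, \emph{On the automorphism group of a Stein
manifold}, Math. Ann. \textbf{266} (1983), 215--227.

\bibitem[BS]{BS} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of
$\C^2$. II. Stable manifolds and recurrence}, J. Amer. Math. Soc. \textbf{4}
(1991), 657--679.

\bibitem[BP]{BP} S. Bera and R. Pal, \emph{Dynamics of semigroups of entire maps
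of $\C^k$}, arXiv:1504.03094.

\bibitem[BT]{BT} L. Boc Thaler, \emph{On the rank-one limit sets for maps in the
constant-Jacobian shear group of $\C^2$}, arXiv:2610.17335.

\bibitem[Ca]{Ca} H. Cartan, \emph{Sur les r\'etractions d'une vari\'et\'e},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986), 715.

\bibitem[FS]{FS} J. E. Forn{\ae}ss and N. Sibony, \emph{Classification of
recurrent domains for some holomorphic maps}, Math. Ann. \textbf{301} (1995),
813--820.

\bibitem[Fo]{Fo} O. Forster, \emph{Lectures on Riemann surfaces}, Graduate Texts
in Mathematics 81, Springer, 1981.

\bibitem[GH]{GH} W. H. Gottschalk and G. A. Hedlund, \emph{Topological
dynamics}, Amer. Math. Soc. Colloquium Publications 36, 1955.

\bibitem[Mi]{Mi} J. Milnor, \emph{Dynamics in one complex variable}, third
edition, Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem[RR]{RR} J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from $\C^n$ to
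$\C^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem[Ue]{Ue} T. Ueda, \emph{Complex dynamics on $\P^n$ and Kobayashi
metric}, RIMS K\^oky\^uroku \textbf{988} (1997).

\bibitem[We]{We} B. J. Weickert, \emph{Nonwandering, nonrecurrent Fatou
components in $\P^2$}, Pacific J. Math. \textbf{211} (2003), 391--397.

\end{thebibliography}

\end{document}
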